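\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}

\title[Weingarten $\lambda$-surfaces and $\lambda$-hypersurfaces]
{Weingarten $\lambda$-surfaces in $\R^3$ and complete $\lambda$-hypersurfaces in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $\lambda$-surfaces in $\R^3$ whose principal curvatures satisfy a relation: they are rotational or cylindrical. The result is local, and it removes completeness from the classification by Cheng and Wei of $\lambda$-surfaces with constant squared norm $S$ of the second fundamental form. In $\R^4$, we classify the complete $\lambda$-hypersurfaces with constant $S$ and unbounded image for every $\lambda$, and all complete ones with constant $S$ for small $|\lambda|$.
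\end{abstract}

\maketitle

\section{Introduction}

Singularities of the mean curvature flow are studied through their blow-up limits. By the work of Huisken \cite{Hu}, the limit at a type I singularity is a self-shrinker, that is, a hypersurface $X:M^n\to\R^{n+1}$ whose mean curvature $H$ and unit normal $N$ satisfy $H+\langle X,N\rangle=0$.

It is conjectured that hyperplanes, round spheres and round cylinders are the only complete self-shrinkers on which the squared norm $S$ of the second fundamental form is constant. For $n=2$, Ding and Xin \cite{DX} proved this under polynomial volume growth, and Cheng and Ogata \cite{CO} proved it in general. The case $n=3$ was settled in two recent preprints, by Fu and Yang \cite{FY} and by Guan and Zhao \cite{GZ}:

\vskip2mm\noindent
{\bf Theorem FYGZ.} {\it The image of a complete connected self-shrinker $X:M^3\to\R^4$ with constant $S$ is a hyperplane or $S^k(\sqrt k)\times\R^{3-k}$, $1\le k\le3$.}
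\vskip2mm

\noindent
For $n\ge4$, the known results need a further hypothesis, such as an upper bound on $S$ or the constancy of a second curvature function (see \cite{CLW} and its references).

Cheng and Wei \cite{CW1} introduced a larger class, the critical points of the Gaussian area under a weighted volume constraint. These are the $\lambda$-hypersurfaces, defined by
\begin{equation}\label{def}
\langle X,N\rangle+H=\lambda
\end{equation}
for a constant $\lambda$. We call the following solutions \emph{standard}: the hyperplanes at distance $|\lambda|$ from the origin and, up to a rotation,
\[
S^k(r)\times\R^{n-k},\qquad r=\frac{\sqrt{\lambda^2+4k}\mp\lambda}{2},\qquad 1\le k\le n.
\]
The two signs correspond to the inward and the outward normal. Guang \cite{G} showed that a closed $\lambda$-surface with $\lambda\ge0$ and constant $S$ is round. The complete case was settled by Cheng and Wei \cite{CW2}:

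\vskip2mm\noindent
{\bf Theorem CW.} {\it A complete $\lambda$-surface in $\R^3$ with constant $S$ is standard.}
\vskip2mm

\noindent
Their proof rests on a generalized maximum principle, so completeness is essential to it. Further rigidity results for complete $\lambda$-hypersurfaces with constant $S$ are due to P.~Cheng and T.~Li; we know that work only through citations (see \cite{GZ}). For the analogue of \eqref{def} with the Gauss curvature $K$ in place of $H$, L\'opez \cite{Lo} classified the solutions with constant mean curvature or a constant principal curvature.

In this paper, we first drop completeness from Theorem CW and replace the constancy of $S$ by an arbitrary relation between the principal curvatures $\kappa_1,\kappa_2$. A surface is called \emph{Weingarten} if $dH\wedge dK\equiv0$. This holds whenever $W(\kappa_1,\kappa_2)=0$ for a function $W$ whose zero set has empty interior.

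\begin{theorem}\label{T1}
Let $X:M^2\to\R^3$ be a connected $\lambda$-surface, not necessarily complete. It is Weingarten if and only if there is a unit vector $E$ such that either
\begin{enumerate}
\item $\langle E,N\rangle\equiv0$, so that it is locally a cylinder over a $\lambda$-curve in $E^\perp$, or
\item $\langle E\times X,N\rangle\equiv0$, so that it is locally a surface of revolution about the line $\R E$.
\end{enumerate}
\end{theorem}

Both families contain complete non-standard examples \cite{AL,A,CLaW}. For a large class of algebraic relations, however, the non-standard rotational surfaces do not occur.

\begin{theorem}\label{T2}
Let $W$ be a real polynomial in two variables, of degree $d\ge1$, whose homogeneous part $W_d$ of degree $d$ satisfies $W_d(1,-1)\ne0$. Let $X:M^2\to\R^3$ be a connected $\lambda$-surface whose principal curvatures $\kappa_1\ge\kappa_2$ satisfy $W(\kappa_1,\kappa_2)=0$ on a non-empty open set. Then it is a piece of a standard sphere, or it is locally a cylinder over a $\lambda$-curve.

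In particular, a connected $\lambda$-surface with constant $S$, complete or not, is a piece of one of
\begin{enumerate}
\item $\R^2$,
\item $S^1\bigl(\frac{\sqrt{\lambda^2+4}\mp\lambda}2\bigr)\times\R$,
\item $S^2\bigl(\frac{\sqrt{\lambda^2+8}\mp\lambda}2\bigr)$.
\end{enumerate}
\end{theorem}

Theorem \ref{T2} also covers constant $K$, constant $\kappa_1-\kappa_2$, and the relations $K+aH=b$. Our second extension of Theorem CW is to the next dimension.

\begin{theorem}\label{T3}
There is a constant $\lambda_0>0$ such that a complete connected $\lambda$-hypersurface $X:M^3\to\R^4$ with constant $S$ is standard in each of the following cases:
\begin{enumerate}
\item $\lambda$ is arbitrary and $X(M)$ is unbounded;
\item $|\lambda|<\lambda_0$.
\end{enumerate}
In particular, for every $\lambda$, a non-compact properly immersed $\lambda$-hypersurface in $\R^4$ with constant $S$ is standard.
\end{theorem}

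The main tool for Theorem \ref{T3} holds in all dimensions: a complete $\lambda$-hypersurface with constant $S$ is standard as soon as its second fundamental form $h$ satisfies $\inf|\nabla h|=0$ (Theorem \ref{gap}). This step is not needed for self-shrinkers, on which $|\nabla h|$ is constant when $S$ is.

\begin{remark}
Theorem FYGZ is used only for part (2) of Theorem \ref{T3}. The constant $\lambda_0$ comes from a compactness argument and is not explicit. We do not settle the case of bounded hypersurfaces in $\R^4$ with $|\lambda|\ge\lambda_0$.
\end{remark}

\section{Preliminaries}

Let $X:M^n\to\R^{n+1}$ be a connected $\lambda$-hypersurface. Reversing $N$ replaces $\lambda$ by $-\lambda$. For a local orthonormal frame $\{e_i\}$ with dual coframe $\{\omega_i\}$, we write
\[
dX=\sum_i\omega_ie_i,\quad de_i=\sum_j\omega_{ij}e_j+\sum_jh_{ij}\omega_jN,\quad dN=-\sum_{i,j}h_{ij}\omega_je_i.
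\]
Thus $H=\tr h$ and $S=\tr h^2$, and we put $f_k=\tr h^k$. Formulas containing the principal curvatures $\kappa_i$ refer to a frame with $h_{ij}=\kappa_i\delta_{ij}$ at the point considered.

The Gauss equation is $R_{ijkl}=h_{ik}h_{jl}-h_{il}h_{jk}$, and $h_{ijk}$ is symmetric by the Codazzi equation. The Ricci identity $h_{ijkl}-h_{ijlk}=\sum_m(h_{mj}R_{mikl}+h_{im}R_{mjkl})$ gives
\begin{equation}\label{ric}
h_{iijj}-h_{jjii}=\kappa_i\kappa_j(\kappa_i-\kappa_j).
\end{equation}
For a polynomial $\phi$, the product rule gives
\begin{equation}\label{trace}
(\tr\phi(h))_{,kl}=\sum_i\phi'(\kappa_i)h_{iikl}+\sum_{i,j}\phi'[\kappa_i,\kappa_j]h_{ijk}h_{ijl},
\end{equation}
where $\phi'[s,t]=(\phi'(s)-\phi'(t))/(s-t)$ and $\phi'[t,t]=\phi''(t)$.

Put
\[
u=H-\lambda=-\langle X,N\rangle,\qquad x_i=\langle X,e_i\rangle,\qquad \rho=\tfrac12|X|^2,
\]
so that $X^\top=\sum_ix_ie_i=\nabla\rho$. Differentiation yields
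\begin{equation}\label{first}
u_{,i}=H_{,i}=\sum_jh_{ij}x_j,\qquad \rho_{,ij}=x_{i,j}=\delta_{ij}-uh_{ij}.
\end{equation}
Hence $\nabla^2H=\nabla_{X^\top}h+h-uh^2$. With $\LL=\Delta-\nabla_{X^\top}$, Simons' identity $\Delta h=\nabla^2H+Hh^2-Sh$ becomes
\begin{equation}\label{Lh}
\LL h=(1-S)h+\lambda h^2.
\end{equation}
We also set
\begin{gather*}
\psi=|\nabla h|^2,\qquad F=Sf_4-f_3^2=\sum_{i<j}\kappa_i^2\kappa_j^2(\kappa_i-\kappa_j)^2,\\
q_{ijk}=\kappa_i^2+\kappa_j^2+\kappa_k^2-2(\kappa_i\kappa_j+\kappa_j\kappa_k+\kappa_k\kappa_i).
\end{gather*}

Identity \eqref{key} below comes from computing $\LL\psi$ in two ways, as in \cite[Lemma 2.2]{CW2} for $n=2$. We arrange it so that both terms on the left are non-negative. The contraction \eqref{box} is also used in \cite{FY,GZ}.

\begin{lemma}\label{L1}
If $S$ is a positive constant, then
\begin{gather}
\psi=S(S-1)-\lambda f_3,\label{psi}\\
\sum_l\kappa_lh_{iill}=S\kappa_i^2-f_3\kappa_i-\sum_{j,l}h_{ijl}^2,\label{box}
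\end{gather}
and
\begin{multline}\label{key}
|\nabla^2h|^2+\frac{3\lambda^2}{2S}F\\
=\sum_{i,j,k}\Bigl(S-2+\frac{3\lambda f_3}{2S}-2\lambda(\kappa_i+\kappa_j+\kappa_k)+q_{ijk}\Bigr)h_{ijk}^2.
\end{multline}
Consequently, for a constant $C=C(n,S,\lambda)$,
\begin{equation}\label{harn}
|\nabla^2h|^2+F\le C\psi,\qquad |\nabla\psi|\le C\psi.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{psi} follows from \eqref{Lh} and $\LL S=0$. Equation \eqref{box} follows from \eqref{ric} and $S_{,ii}=0$. Commuting derivatives, we find
\begin{align*}
\LL h_{ijk}-(\LL h_{ij})_{,k}
={}&2\sum_{l,m}(h_{mjl}R_{mikl}+h_{iml}R_{mjkl})\\
&+\sum_mh_{ijm}\Bigl(\sum_lR_{mlkl}+x_{m,k}\Bigr)\\
&+\sum_m(h_{mj}Z_{mik}+h_{im}Z_{mjk}),
\end{align*}
where $Z_{mik}=\sum_l(R_{mikl,l}-x_lR_{mikl})$. The Gauss equation and \eqref{first} give $Z_{mik}=(\kappa_i-\kappa_m)h_{mik}$. Since $\nabla S=0$, the three lines on the right equal $h_{ijk}$ times
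\[
2\kappa_k(\kappa_i+\kappa_j),\qquad 1+\lambda\kappa_k-\kappa_k^2,\qquad -(\kappa_i-\kappa_j)^2,
\]
respectively. Together with \eqref{Lh}, this gives
\[
\tfrac12\LL\psi=|\nabla^2h|^2+\sum_{i,j,k}\bigl(2-S+\lambda(\kappa_i+\kappa_j+\kappa_k)-q_{ijk}\bigr)h_{ijk}^2.
\]
On the other hand, $\LL\psi=-\lambda\LL f_3$, and by \eqref{Lh} and \eqref{psi},
\[
\tfrac13\LL f_3=(1-S)f_3+\lambda f_4+2\sum_{i,j,k}\kappa_ih_{ijk}^2
=\frac{\lambda F-f_3\psi}{S}+2\sum_{i,j,k}\kappa_ih_{ijk}^2.
\]
Comparing the two expressions proves \eqref{key}. Finally, \eqref{harn} follows from \eqref{key}, because $|\kappa_i|\le\sqrt S$, $F\le2|\nabla^2h|^2$ by \eqref{ric}, and $|\nabla\psi|\le2|\nabla h||\nabla^2h|$.
\end{proof}

\begin{lemma}\label{L2}
If $S$ is constant, then $|\nabla^kh|^2\le C(n,k)(1+S+\lambda^2)^{k+1}$ for every $k\ge0$.
\end{lemma}

\begin{proof}
Consider universal linear combinations of contractions of products of $\lambda$, the metric $g$ and the tensors $\nabla^jh$. Give these factors the weights $1$, $0$ and $j+1$. Say that such an expression has type $(k,w)$ if it involves only $j\le k$ and each term has total weight at most $w$.

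For a tensor $T$, the commutator $\LL\nabla T-\nabla\LL T$ is a sum of contractions
\[
R*\nabla T,\qquad \nabla R*T,\qquad \nabla X^\top*\nabla T,\qquad R(X^\top,\cdot)*T.
\]
Here $R=h*h$, and by \eqref{first}, $\nabla X^\top=g-(H-\lambda)h$ and $R(X^\top,\cdot)=h*\nabla H$. By \eqref{Lh} and induction, $\LL\nabla^kh$ has type $(k,k+3)$.

We claim that $|\nabla^kh|^2$ equals an expression $\Pi_k$ of type $(k-1,2k+2)$ for each $k\ge1$. For $k=1$ this is \eqref{psi}. If it holds for $k$, then
\[
|\nabla^{k+1}h|^2=\tfrac12\LL\Pi_k-\langle\nabla^kh,\LL\nabla^kh\rangle
\]
has type $(k,2k+4)$ by the product rule. This proves the claim, and the bounds follow by induction.
\end{proof}

We shall use four standard facts.

\vskip1mm\noindent
{\bf (A)} A $\lambda$-hypersurface is real analytic, since it is locally the graph of a solution of an analytic elliptic equation \cite{M}.

\vskip1mm\noindent
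{\bf (B)} A connected hypersurface with $\nabla h=0$ is a piece of a hyperplane or of some $S^k(r)\times\R^{n-k}$ \cite{L}, and covers it if complete. If \eqref{def} holds, then $\langle X,N\rangle$ is constant, so this model is a standard one.

\vskip1mm\noindent
{\bf (C)} Let $X_m:M_m\to\R^{n+1}$ be complete connected hypersurfaces with base points $p_m$. Suppose that $X_m(p_m)$ is bounded and that each $|\nabla^kh|$ is bounded uniformly in $m$. Then a subsequence has a complete connected \emph{pointed limit} $X_\infty:M_\infty\to\R^{n+1}$. This means that there are base point preserving embeddings $\Phi_m$ of an exhaustion of $M_\infty$ into $M_m$ with $X_m\circ\Phi_m\to X_\infty$ smoothly on compact sets. Indeed, a bound on $|h|$ bounds the injectivity radius from below, so the compactness theorem of \cite{Ha} and the Arzel\`a--Ascoli theorem apply. We may assume that the unit normals converge as well.

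\vskip1mm\noindent
{\bf (D)} (Omori \cite{O}) Let $M$ be complete with sectional curvature bounded below, and let $f\in C^2(M)$ be bounded above. For every $\varepsilon>0$ there is a point at which $f>\sup f-\varepsilon$, $|\nabla f|<\varepsilon$ and $\nabla^2f\le\varepsilon g$.

\section{Proofs of the main results}

We begin with surfaces. In a principal frame on an open set without umbilics, the Codazzi equation and \eqref{first} read
\begin{equation}\label{frame}
\begin{gathered}
(\kappa_1-\kappa_2)\omega_{12}=e_2(\kappa_1)\omega_1+e_1(\kappa_2)\omega_2,\qquad
du=\kappa_1x_1\omega_1+\kappa_2x_2\omega_2,\\
dx_1=(1-u\kappa_1)\omega_1+x_2\omega_{12},\qquad dx_2=(1-u\kappa_2)\omega_2-x_1\omega_{12}.
\end{gathered}
\end{equation}
We call such a connected open set a \emph{regular patch} if $\kappa_1\kappa_2\neq0$ and $du\ne0$ on it, and $\kappa_1,\kappa_2$ are analytic functions of $u$. A prime then denotes $d/du$. We shrink patches freely, so that an analytic function is either identically zero or nowhere zero.

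\begin{theorem}\label{patch}
On a regular patch of a $\lambda$-surface, $x_1\equiv0$ or $x_2\equiv0$.
\end{theorem}

\begin{proof}
Suppose that $x_1x_2\ne0$. Put $z_i=x_i^2$ and $w=z_1+z_2$, and define the following functions of $u$:
\begin{gather*}
r_i=\frac1{\kappa_i},\qquad y_i=r_i-u,\qquad \delta=r_1-r_2\ne0,\\
\alpha=\frac{2r_1'}\delta,\qquad \beta=\frac{2r_2'}\delta,\qquad
\sigma=\frac{\alpha+\beta}2,\qquad \tau=\frac{\alpha-\beta}2.
\end{gather*}
Note that $\delta'=\tau\delta$. Let $D_i=e_i/(\kappa_ix_i)$. By \eqref{frame},
\[
D_iu=1,\qquad \omega_{12}(D_1)=\frac{\alpha x_2}{2x_1},\qquad \omega_{12}(D_2)=\frac{\beta x_1}{2x_2},
\]
and therefore
\begin{equation}\label{sys}
\begin{aligned}
D_1z_1&=2y_1+\alpha z_2,\qquad & D_2z_1&=\beta z_1,\\
D_1z_2&=-\alpha z_2,& D_2z_2&=2y_2-\beta z_1.
\end{aligned}
\end{equation}
In particular $D_iw=2y_i$. As $y_1\ne y_2$, the functions $(u,w)$ are local coordinates, in which $D_i=\partial_u+2y_i\partial_w$. Hence $[D_1,D_2]=-\tau(D_1-D_2)$. Applying this to $z_1$ and using \eqref{sys}, we get
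\begin{equation}\label{lin}
Pz_1+Qz_2+T=0,
\end{equation}
where
\[
P=\beta'+\sigma\beta,\qquad Q=-\alpha'+\sigma\alpha,\qquad T=2+\beta y_1-\alpha y_2
\]
depend only on $u$. There are three cases.

\vskip2mm\noindent
{\bf Case 1: $\alpha\beta\equiv0$.}

One principal curvature is constant, and after relabelling it is $\kappa_2$. Then $\beta=P=0$ and $\kappa_1=u+\lambda-\kappa_2$, so $\alpha,Q,T$ are rational functions of $u$. As $u\to\infty$, these rational functions satisfy
\[
\delta\to-r_2\neq0,\qquad \alpha=O(u^{-2}),\qquad Q=O(u^{-3}),\qquad T\to2.
\]
By \eqref{lin}, $Q\not\equiv0$, and $z_2=-T/Q$ is a rational function of $u$ with a pole of order at least $3$ at infinity. But \eqref{sys} gives $z_2'=2(r_2-u)$, so $z_2$ is quadratic. This is a contradiction.

\vskip2mm\noindent
{\bf Case 2: $\alpha\beta\neq0$ and $P\equiv Q$.}

Now \eqref{lin} reads $Pw+T=0$. Since $u$ and $w$ are independent, $P=Q=T=0$. Thus
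\[
\alpha'=\sigma\alpha,\qquad \beta'=-\sigma\beta,\qquad \sigma'=\sigma\tau,\qquad \tau'=\sigma^2.
\]
Put $V=\beta y_1+\alpha y_2$. From $y_1'=\frac12\alpha\delta-1$ and $y_2'=\frac12\beta\delta-1$, we obtain
\[
0=T'=2\tau-\sigma V,\qquad V'=\alpha\beta\delta-\sigma T=\alpha\beta\delta.
\]
Differentiating once more and using $\sigma^2-\tau^2=\alpha\beta$, we find
\[
0=(\sigma V-2\tau)'=2\tau^2+\sigma\alpha\beta\delta-2\sigma^2=\alpha\beta(\sigma\delta-2).
\]
So $\sigma\delta=2$, and $0=(\sigma\delta)'=2\tau\sigma\delta$ gives $\tau=0$. Then $\alpha=\beta=\sigma$ and $T=2+\sigma\delta=4$, which contradicts $T=0$.

\vskip2mm\noindent
{\bf Case 3: $\alpha\beta\neq0$ and $P\ne Q$.}

By \eqref{lin}, $z_1=\xi w+\eta$ and $z_2=(1-\xi)w-\eta$ for functions $\xi,\eta$ of $u$. Insert these into $D_2z_1=\beta z_1$ and $D_1z_2=-\alpha z_2$, and compare powers of $w$:
\begin{gather}
\xi'=\beta\xi=\alpha(1-\xi),\label{xi}\\
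\eta'+2\xi y_2=\beta\eta,\qquad -\eta'+2(1-\xi)y_1=\alpha\eta.\label{eta}
\end{gather}
By \eqref{xi}, $\alpha=2\sigma\xi$ and $\beta=2\sigma(1-\xi)$. Hence $\sigma$, $\xi$ and $1-\xi$ do not vanish. Put $s=\xi\delta$ and $t=(1-\xi)\delta$. Then $s'=\sigma s=r_1'$ and $t'=-\sigma t$. So there are constants $\mu$ and $\nu\ne0$ with
\[
r_1=\mu+s,\qquad r_2=\mu-t,\qquad st=\nu.
\]
Take $s$ as the independent variable, and let a dot denote $s\,d/ds=\sigma^{-1}d/du$. Put $v=u-\mu$, so that $\dot v=1/\sigma$. Adding the two equations in \eqref{eta} gives $\sigma\eta=-v$, that is, $\eta=-v\dot v$. The first of them then becomes
\[
\eta'=-2(1-\xi)v+2\xi(v+t)=2\,\frac{(s-t)v+\nu}{s+t}.
\]
Since $\dot\eta=\dot v\,\eta'$, we arrive at
\begin{equation}\label{ode}
v\ddot v+\dot v^2+2\dot v\,\frac{(s^2-\nu)v+\nu s}{s^2+\nu}=0.
\end{equation}
On the other hand,
\begin{equation}\label{Hs}
v+\mu+\lambda=H=\frac1{r_1}+\frac1{r_2}=\frac{s^2+2\mu s-\nu}{(s+\mu)(\mu s-\nu)}.
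\end{equation}
Thus \eqref{ode} is an identity between rational functions of $s$, and we may test it at a pole.

If $\mu=0$, then $v=s^{-1}+O(1)$ at $s=0$. The left side of \eqref{ode} is then $4s^{-2}+O(s^{-1})$, which is not zero.

If $\mu\ne0$ and $\mu^2+\nu\neq0$, then $v=(s+\mu)^{-1}+O(1)$ at $s=-\mu$. The left side of \eqref{ode} is then $3\mu^2(s+\mu)^{-4}+O((s+\mu)^{-3})$, which is not zero.

If $\mu^2+\nu=0$, then \eqref{Hs} gives $H\equiv1/\mu$, although $du\neq0$.

All cases are therefore impossible.
\end{proof}

\begin{theorem}\label{alg}
Let $W$ be as in Theorem \ref{T2}. Then $W(\kappa_1,\kappa_2)$ cannot vanish identically on a regular patch of a $\lambda$-surface.
\end{theorem}

\begin{proof}
Suppose that it does. The condition on $W$ is unchanged when its variables are exchanged. By Theorem \ref{patch}, we may thus assume $x_2\equiv0$, and then $x_1\neq0$. Put $z=x_1^2$. The equation $dx_2=0$ in \eqref{frame} gives
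\begin{equation}\label{rot1}
\kappa_1\kappa_2'\,z=(\kappa_1-\kappa_2)(1-u\kappa_2).
\end{equation}
If $\kappa_2$ were constant, then $u=1/\kappa_2$ would be constant. So $\kappa_2'\not\equiv0$, and $z$ is a function of $u$. The equation for $dx_1$ gives
\begin{equation}\label{rot2}
z'=\frac2{\kappa_1}-2u.
\end{equation}

The relation $W(\kappa_1,u+\lambda-\kappa_1)=0$ is a polynomial equation for $\kappa_1$. Its leading coefficient is $W_d(1,-1)\ne0$, and the coefficient of $\kappa_1^{d-j}$ has degree at most $j$ in $u$. Hence $\kappa_1$ is an algebraic function of $u$, and all its branches are $O(u)$ at infinity. By \eqref{rot1}, $z$ is algebraic too. Continue these functions analytically to a branch at $u=\infty$ and expand them in Puiseux series. Equations \eqref{rot1} and \eqref{rot2} persist, and $\kappa_1=\gamma u+o(u)$ for some $\gamma\in\mathbb C$.

If $\gamma\ne0$, the right side of \eqref{rot2} contains the term $2\gamma^{-1}u^{-1}$. The derivative of a Puiseux series has no such term.

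If $\gamma=0$, then $\kappa_2\sim u$ and $\kappa_2'\to1$, so \eqref{rot1} gives $\kappa_1z\sim u^3$. Since $\kappa_1=o(u)$, the leading exponent $\ell$ of $z$ exceeds $2$, and $\kappa_1z'\sim\ell u^2$. But \eqref{rot2} gives $\kappa_1z'=2-2u\kappa_1=o(u^2)$, a contradiction.
\end{proof}

The next result holds in every dimension.

\begin{theorem}\label{gap}
Let $X:M^n\to\R^{n+1}$ be a complete connected $\lambda$-hypersurface with constant $S$. If $\inf_M|\nabla h|=0$, then it is standard.
\end{theorem}

\begin{proof}
By (B), it suffices to prove $\psi\equiv0$. Suppose not. Then $S>0$, and by \eqref{harn}, $\psi$ is positive everywhere and $\log\psi$ is Lipschitz.

Choose $p_m$ with $\varepsilon_m=\psi(p_m)\to0$. By Lemma \ref{L2} and (C), a subsequence of the immersions $X-X(p_m)$, based at $p_m$, has a pointed limit $M_\infty$. We pull everything back by $\Phi_m$. All estimates below hold uniformly on each compact subset of $M_\infty$, for large $m$.

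Since $\log\psi$ is Lipschitz, $\psi=O(\varepsilon_m)$. Hence $\nabla h=0$ on $M_\infty$. After reversing $N$ if necessary, $M_\infty$ covers some $S^k(1/\kappa)\times\R^{n-k}$, where $1\le k\le n$ and the non-zero principal curvature is $\kappa>0$. Passing to the limit in \eqref{psi}, we obtain
\[
S=k\kappa^2,\qquad \lambda\kappa=S-1.
\]
Order the principal curvatures of $M$ decreasingly. The bound $F\le C\psi$ shows that $\kappa_i=O(\varepsilon_m^{1/2})$ for $i>k$, and that $\kappa_i-\kappa_j=O(\varepsilon_m^{1/2})$ for $i,j\le k$. Since $\sum_i\kappa_i^2=k\kappa^2$, it follows that
\begin{equation}\label{near}
\kappa_i=\kappa+O(\varepsilon_m^{1/2})\quad(i\le k),\qquad \kappa_i=O(\varepsilon_m^{1/2})\quad(i>k).
\end{equation}

Let $\phi,\chi$ be the polynomials with $\phi(0)=\chi(0)=0$ and
\[
\phi'(t)=\kappa^{-2}t^2(t-\kappa),\qquad \chi'(t)=\kappa^{-2}t(t-\kappa)^2.
\]
Define smooth functions on $M$ by
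\[
a=\tr\phi(h)-k\phi(\kappa),\qquad b=\tr\chi(h)-k\chi(\kappa).
\]
By \eqref{near} and Taylor's formula,
\begin{equation}\label{ab}
a=\frac12\sum_{i\le k}(\kappa_i-\kappa)^2+O(\varepsilon_m^{3/2}),\qquad
b=\frac12\sum_{i>k}\kappa_i^2+O(\varepsilon_m^{3/2}).
\end{equation}
Since $\phi(t)-\chi(t)=t^3/(3\kappa)-t^2/2$, we also have, using \eqref{psi}, the exact identities
\begin{equation}\label{exact}
f_3=S\kappa+3\kappa(a-b),\qquad \psi=3(S-1)(b-a).
\end{equation}
The quantities $\phi'(\kappa_i)$, $\chi'(\kappa_i)$, $|\nabla h|$ and $|\nabla^2h|$ are all $O(\varepsilon_m^{1/2})$, by \eqref{near} and \eqref{harn}. So \eqref{trace} shows that $a/\varepsilon_m$ and $b/\varepsilon_m$ are locally bounded in $C^2$. Along a subsequence, they converge locally in $C^1$ to functions $\hat a$ and $\hat b$ on $M_\infty$. These are non-negative by \eqref{ab}, and by \eqref{exact},
\begin{equation}\label{norm}
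3(S-1)(\hat b-\hat a)=1\quad\text{at the base point.}
\end{equation}

Let $\Box f=\sum_{i,j}h_{ij}f_{,ij}$. By \eqref{box} and \eqref{exact},
\[
\sum_l\kappa_lh_{iill}=S\kappa_i(\kappa_i-\kappa)+O(\varepsilon_m).
\]
Moreover $\phi'[\kappa,\kappa]=\chi'[0,0]=1$, and all other divided differences of $\phi'$ and $\chi'$ with arguments in $\{0,\kappa\}$ vanish. Thus \eqref{trace}, \eqref{near} and \eqref{ab} give
\begin{align*}
\kappa^{-1}\Box a&=2Sa+\sum_{i,j,l\le k}h_{ijl}^2+O(\varepsilon_m^{3/2}),\\
\kappa^{-1}\Box b&=-2Sb+\sum_{i,j>k,\ l\le k}h_{ijl}^2+O(\varepsilon_m^{3/2}).
\end{align*}
By the symmetry of $h_{ijl}$, the last sum is at most $\psi/3=(S-1)(b-a)$. The operators $\kappa^{-1}\Box$ converge smoothly to the Laplacian $\Delta'$ along the first factor of $M_\infty$. Dividing by $\varepsilon_m$, we obtain, in the sense of distributions,
\begin{equation}\label{limit}
\Delta'\hat a\ge2S\hat a,\qquad \Delta'\hat b\le-2S\hat b+(S-1)(\hat b-\hat a).
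\end{equation}

\vskip2mm\noindent
{\bf Case 1: $k\ge2$.}

Here $M_\infty=S^k(1/\kappa)\times\R^{n-k}$. Test \eqref{limit} against non-negative compactly supported functions that are constant on the spheres. The first inequality gives $\hat a=0$. The second then reads $\Delta'\hat b\le-(S+1)\hat b$, and gives $\hat b=0$.

\vskip2mm\noindent
{\bf Case 2: $k=1$.}

Here $\kappa_1^2-\kappa^2=-\sum_{i>1}\kappa_i^2=O(\varepsilon_m)$, so $\hat a=0$ by \eqref{ab}. On the universal cover $\R\times\R^{n-1}$, with first coordinate $t$, we get $\partial_t^2\hat b\le-(S+1)\hat b\le0$. A non-negative concave function on $\R$ is constant. Hence $\partial_t^2\hat b=0$, and so $\hat b=0$.

\vskip2mm
Both cases contradict \eqref{norm}.
\end{proof}

The following consequence uses points nearest to the origin, an idea employed for surfaces in \cite{G}.

\begin{corollary}\label{convex}
A complete connected $\lambda$-hypersurface in $\R^{n+1}$ with constant $S$ and non-negative sectional curvature is standard.
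\end{corollary}

\begin{proof}
Since $\lambda=H-u$, equations \eqref{psi} and \eqref{first} give
\[
\psi=(S^2-Hf_3)-(S-uf_3)=-\sum_{i<j}\kappa_i\kappa_j(\kappa_i-\kappa_j)^2-\sum_i\kappa_i^2\rho_{,ii}.
\]
Applying (D) to $-\rho$, we find for every $\varepsilon>0$ a point with $\psi\le\varepsilon S$. Theorem \ref{gap} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If (1) or (2) holds, a Killing field of $\R^3$ is tangent to the surface and is non-zero on a dense subset of it. Both $H$ and $K$ are constant along this field, so $dH\wedge dK=0$.

Conversely, let the surface be Weingarten. By (A), it is enough to prove (1) or (2) on some open set.

Suppose that $K\equiv0$. A plane satisfies (1). Otherwise $\kappa_1\ne0=\kappa_2$ on an open set, where $e_2(\kappa_1)=e_2(u)=\kappa_2x_2=0$. By \eqref{frame}, $\omega_{12}=0$. So $de_2=0$, and (1) holds with $E=e_2$.

Suppose that $K\not\equiv0$ and $H$ is constant. By \eqref{first}, $X^\top=0$ wherever $K\ne0$. Hence the surface lies in a sphere centred at the origin, and (2) holds.

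In the remaining case, $K\not\equiv0$ and $H$ is not constant. The surface is then not totally umbilic, so by (A) the conditions $K\ne0$, $dH\ne0$ and $\kappa_1\ne\kappa_2$ hold on a dense open set. Since $dH\wedge dK=0$, every non-empty open set contains a regular patch. By Theorem \ref{patch}, we may assume $x_2\equiv0$ on it. Then \eqref{frame} gives $e_2(u)=e_2(x_1)=0$ and
\[
\omega_{12}=\theta\omega_2,\qquad \theta=\frac{\kappa_1\kappa_2'x_1}{\kappa_1-\kappa_2},\qquad d\kappa_2=(\kappa_1-\kappa_2)\theta\omega_1.
\]
In particular $e_2(\theta)=0$. The Gauss equation $d\omega_{12}=-K\omega_1\wedge\omega_2$ now gives $d\theta=-(\theta^2+K)\omega_1$. Therefore the non-zero vector $Y=\kappa_2e_1+\theta N$ satisfies
\[
dY=(d\kappa_2-\theta\kappa_1\omega_1)e_1+(d\theta+K\omega_1)N=-\theta\omega_1Y,
\]
and $E=Y/|Y|$ is constant. The vectors $E$, $X$ and $N$ are all orthogonal to $e_2$, so $\langle E\times X,N\rangle=0$.
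\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The form $dH\wedge dK$ vanishes on the given open set, and hence everywhere by (A). By Theorem \ref{alg}, that open set contains no regular patch. So only the first two cases of the preceding proof can occur, which is the first assertion.

If $S$ is constant, take $W(s,t)=s^2+t^2-S$, for which $W_2(1,-1)=2$. In the cylindrical case, the base curve has constant curvature $\pm\sqrt S$. Thus $\nabla h=0$ in both cases, and (B) gives the stated list.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) We may assume $S>0$ and $\lambda\ge0$. By Theorem \ref{gap}, it suffices to show that $\inf\psi=0$. The choice of points and the first two cases below adapt the boundedness argument for self-shrinkers in \cite{FY}; see also \cite{GZ}.

Choose $p_m$ with $|X(p_m)|\ge m^2$. Since $|H|\le\sqrt{3S}$ and $M$ is complete, the function $H-\frac1md(p_m,\cdot)$ attains its maximum at some $q_m$, and $d(p_m,q_m)\le2m\sqrt{3S}$. Hence
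\begin{equation}\label{ek}
|X(q_m)|\to\infty,\qquad H\le H(q_m)+\tfrac1md(q_m,\cdot)\quad\text{on }M.
\end{equation}
Pass to a subsequence such that $X(q_m)/|X(q_m)|$ tends to a unit vector $E$, and $X-X(q_m)$, based at $q_m$, has a pointed limit $M_\infty$ with base point $q$. Identity \eqref{key} does not involve the position vector, so it holds on $M_\infty$. By \eqref{ek}, the mean curvature of $M_\infty$ attains its maximum at $q$.

Dividing the bounded function $\langle X,N\rangle$ by $|X(q_m)|$, we see that $\langle E,N\rangle=0$ on $M_\infty$. Thus $E$ is a parallel tangent field, with $h(E,\cdot)=0$ and $\nabla h(E,\cdot,\cdot)=0$. Take a principal frame at $q$ with $e_3=E$. Since $\nabla H=\nabla S=0$ at $q$,
\[
h_{11k}+h_{22k}=0,\qquad \kappa_1h_{11k}+\kappa_2h_{22k}=0,\qquad k=1,2.
\]

\vskip2mm\noindent
{\bf Case 1: $\kappa_1\ne\kappa_2$ at $q$.} These equations give $h_{11k}=h_{22k}=0$, so $\psi(q)=0$.

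\vskip2mm\noindent
{\bf Case 2: $\kappa_1=\kappa_2=\kappa>0$ at $q$.} Here $S=2\kappa^2$ and $f_3=S\kappa$, and \eqref{key} becomes
\[
|\nabla^2h|^2=-\bigl(\kappa^2+2+\tfrac92\lambda\kappa\bigr)\psi.
\]
As $\lambda\ge0$, we get $\psi(q)=0$.

\vskip2mm\noindent
{\bf Case 3: $\kappa_1=\kappa_2=\kappa<0$ at $q$.} The maximum of $H$ on $M_\infty$ is then $-\sqrt{2S}$. Since $h(E,\cdot)=0$, we have $H^2\le2S$ on $M_\infty$, so equality holds everywhere. Hence $h=\kappa(g-E\otimes E)$ is parallel, and again $\psi(q)=0$.

\vskip2mm
In every case $\psi(q_m)\to0$, which proves (1).

\vskip2mm
(2) Suppose that there are non-standard complete connected $\lambda_m$-hypersurfaces $X_m:M_m\to\R^4$ with constant $S=S_m$, where $|\lambda_m|\le1$ and $\lambda_m\to0$. By (1), each has bounded image.

We first show that $S_m$ is bounded. By (D) applied to $-\rho$, there is $p_m\in M_m$ at which $|\nabla\rho|\le1$ and
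\[
-1\le\Delta\rho=3-u^2-\lambda_mu.
\]
At this point $|u|\le3$, so $|X_m(p_m)|\le4$. Suppose that $S_m\to\infty$ along a subsequence, and put
\[
Y_m=\sqrt{S_m}\,\bigl(X_m-X_m(p_m)\bigr).
\]
By Lemma \ref{L2} and (C), a subsequence of the $Y_m$ has a complete pointed limit with $S\equiv1$. By \eqref{def}, the mean curvature of $Y_m$ is at most $S_m^{-1/2}(5+S_m^{-1/2}|Y_m|)$ in absolute value. So the limit is minimal. This contradicts the theorem of Cheng and Wan \cite{CWan} that a complete minimal hypersurface in $\R^4$ with constant scalar curvature is a hyperplane.

Next, apply (D) to the bounded function $\rho$ on $M_m$. Since $|X_m|^2=u^2+|\nabla\rho|^2$, we get
\[
\sup|X_m|\le\sup|u|\le\sqrt{3S_m}+1.
\]
Thus the images lie in a fixed ball. By Lemma \ref{L2} and (C), a subsequence of the $X_m$ has a pointed limit $M_\infty$, which is a complete self-shrinker with constant $S$ and bounded image. By Theorem FYGZ, its image is $S^3(\sqrt3)$. Being complete, $M_\infty$ covers this sphere, and so equals it.

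Since $M_\infty$ is compact, for large $m$ the map $\Phi_m$ is a diffeomorphism onto $M_m$, and $M_m$ has positive sectional curvature. By Corollary \ref{convex}, $X_m$ is standard. This contradiction proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} U. Abresch and J. Langer, \emph{The normalized curve shortening flow and homothetic solutions}, J. Differential Geom. 23 (1986), 175--196.

\bibitem{A} S. B. Angenent, \emph{Shrinking doughnuts}, in: Nonlinear Diffusion Equations and Their Equilibrium States 3, Birkh\"auser, 1992, 21--38.

\bibitem{CLaW} Q.-M. Cheng, J. Lai and G. Wei, \emph{Examples of compact embedded convex $\lambda$-hypersurfaces}, J. Funct. Anal. 286 (2024), 110211.

\bibitem{CLW} Q.-M. Cheng, F. Li and G. Wei, \emph{Rigidity of complete self-shrinkers}, arXiv:2611.19462.

\bibitem{CO} Q.-M. Cheng and S. Ogata, \emph{2-dimensional complete self-shrinkers in $\R^3$}, Math. Z. 284 (2016), 537--542.

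\bibitem{CWan} Q.-M. Cheng and Q.-R. Wan, \emph{Complete hypersurfaces of $\R^4$ with constant mean curvature}, Monatsh. Math. 118 (1994), 171--204.

\bibitem{CW1} Q.-M. Cheng and G. Wei, \emph{Complete $\lambda$-hypersurfaces of weighted volume-preserving mean curvature flow}, Calc. Var. Partial Differential Equations 57 (2018), Art. 32.

\bibitem{CW2} Q.-M. Cheng and G. Wei, \emph{Complete $\lambda$-surfaces in $\R^3$}, arXiv:1807.06760.

\bibitem{DX} Q. Ding and Y. L. Xin, \emph{The rigidity theorems of self-shrinkers}, Trans. Amer. Math. Soc. 366 (2014), 5067--5085.

\bibitem{FY} Y. Fu and D. Yang, \emph{Complete self-shrinkers with constant norm of the second fundamental form in $\R^4$}, arXiv:2610.24964.

\bibitem{GZ} S. Guan and Y. Zhao, \emph{Rigidity of three-dimensional self-shrinkers with constant norm of the second fundamental form}, arXiv:2610.18947.

\bibitem{G} Q. Guang, \emph{Gap and rigidity theorems of $\lambda$-hypersurfaces}, arXiv:1405.4871.

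\bibitem{Ha} R. S. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

\bibitem{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem{L} H. B. Lawson, Jr., \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. 89 (1969), 187--197.

\bibitem{Lo} R. L\'opez, \emph{Rigidity of solitons of the Gauss curvature flow in Euclidean space}, Internat. J. Math. 36 (2025), 2550041.

\bibitem{M} C. B. Morrey, Jr., \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I}, Amer. J. Math. 80 (1958), 198--218.

\bibitem{O} H. Omori, \emph{Isometric immersions of Riemannian manifolds}, J. Math. Soc. Japan 19 (1967), 205--214.

\end{thebibliography}

\end{document}
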